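\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=1pt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pat}{\mathcal{P}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\WE}{\mathsf{WE}}
\DeclareMathOperator{\CWE}{\mathsf{CWE}}
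\DeclareMathOperator{\CCWE}{\mathsf{CCWE}}
\DeclareMathOperator{\BCWE}{\mathsf{BCWE}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact Correlated Equilibria in Large Anonymous Bayesian Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koessler, Scarsini, and Tomala showed that every Bayes correlated Wardrop equilibrium of a nonatomic game is a limit of \emph{approximate} Bayes correlated equilibria of suitably weighted finite games. We determine when it is a limit of \emph{exact} equilibria along every sequence of approximating finite games. This holds for all equilibria if and only if dual reduction loses none of them. The condition can fail, but it holds for almost every linear perturbation of any continuous game, with no convexity, smoothness, or strictness assumption. We then turn to their theorem that, under a convex potential, all correlated Wardrop equilibria are mixtures of Wardrop equilibria. For single-population monotone games, which need not have a potential, we give a necessary and sufficient condition for this conclusion. It is met whenever the Wardrop equilibrium is unique. Finally, a potential game satisfies the conclusion under all tolls if and only if its potential is convex.

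\medskip\noindent\textsc{Keywords}: Bayes correlated equilibrium, dual reduction, genericity, monotone games, no-regret, nonatomic games, potential games, Wardrop equilibrium.
\end{abstract}

\section{Introduction}

A navigation service that suggests routes to drivers, or a platform that advises its users on which standard to adopt, deals with a population that is large but finite. Each user cares about her own choice, about how the others are spread over the options, and about conditions that she may not observe. It is convenient to replace the population by a continuum, because obedience to the advice is then described by a short list of linear inequalities. The replacement is legitimate if the outcomes that can be sustained in the continuum are close to those that can be sustained among the actual users.

\citet{KST}, henceforth KST, introduced Bayes correlated Wardrop equilibrium (BCWE) to describe the continuum, and proved two main results. The first concerns convergence. Limits of Bayes correlated equilibria (BCE) of finite games are BCWE, and every BCWE is a limit of $\eps$-BCE, with $\eps\to0$, for a suitable choice of the players' weights (their Propositions~1 and~3). The second concerns complete information. If the game has a convex potential, then every correlated or coarse correlated Wardrop equilibrium is a mixture of Wardrop equilibria (their Proposition~4). We remove the $\eps$ from the first result and the potential from the second, and show how far this can be done.

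The $\eps$ cannot always be removed, even when the potential is convex and quadratic (Example~\ref{ex:fail}). Call a game \emph{robust} if, along every sequence of approximating finite games, the sets of exact BCE outcomes converge to the set of BCWE. Theorem~\ref{th:robust} characterizes robustness in terms of the nonatomic game alone: a game is robust if and only if dual reduction loses no BCWE, and this is also equivalent to continuity of the BCWE correspondence at that game. Theorem~\ref{th:generic} shows that almost every symmetric linear perturbation of any game is robust. Hence the convergence theorem of KST holds generically with $\eps=0$ and with arbitrary vanishing weights. Perturbing by tolls alone would not suffice (Example~\ref{ex:pennies}). The difficulty is that obedience constraints can bind in all equilibria of an open set of games, so one cannot simply approximate by strict equilibria.

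Under complete information, Theorem~\ref{th:monotone} identifies the single-population monotone games in which all correlated Wardrop equilibria are mixtures of Wardrop equilibria. They include all those with a unique equilibrium and all those with an equilibrium of full support. The result covers rock--paper--scissors, where the statement for coarse equilibria is false. Theorem~\ref{th:tolls} gives converses. A potential game has the mixture property under all tolls exactly when its potential is convex. A single-population game has the coarse mixture property under all tolls exactly when it is paramonotone.

Some limits should be stated. For one particular sequence of finite games, the condition of Theorem~\ref{th:robust} is only claimed to be sufficient. We obtain exact equilibria that are independent given the state only in the monotone case (Proposition~\ref{pr:monotone}). For games with several populations and no potential, we do not characterize the mixture property.

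\subsection*{Related literature}

BCE is due to \citet{BM}. \citet{CSSS} prove that Nash equilibria of large congestion games converge to Wardrop equilibria. For correlated equilibria of mean field games, the passage from the limit back to finite games in \citet{CF}, \citet{BCF}, and \citet{Muller} yields approximate equilibria, as in KST. \citet{SOP} obtain exact limits for games made of identical pairwise interactions. \citet{NST} show in a stopping game that some mean field equilibria are not limits of exact Nash equilibria. \citet{KST2} study full implementation in nonatomic potential games, and Proposition~\ref{pr:monotone} carries a uniqueness property of that kind over to finite games.

Dual reduction was introduced for finite games by \citet{Myerson}, and studied further by \citet{Viossat} and, for Bayesian games, \citet{Myerson25}. Lemmas~\ref{le:reduction} and~\ref{le:strict} are nonatomic counterparts of Myerson's results. Two genericity theorems for finite games are close in spirit to Theorem~\ref{th:generic}. \citet{DR} show that generically the BCE in which distinct beliefs have disjoint best replies are dense among all BCE. \citet{DHP} reduce generic games in a way that preserves the correlated equilibrium polytope. Both keep the set of players fixed.

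For games with convex strategy sets, \citet{Neyman} and \citet{Ui} give sufficient conditions for correlated equilibria to be mixtures of Nash equilibria. \citet{Forges} shows that in a two-player zero-sum game the belief attached to a recommendation is an optimal strategy of the opponent. One step in the proof of Theorem~\ref{th:monotone} is a nonlinear version of her observation. Monotone population games are the stable games of \citet{HS}. Coarse correlated Wardrop equilibria solve expected variational inequalities in the sense of \citet{Zhang}, who give sufficient conditions for these to reduce to ordinary variational inequalities. The sufficiency part of Theorem~\ref{th:tolls} rests on standard properties of paramonotone maps \citep{Iusem}; the contribution there is necessity.

\subsection*{Organization of the paper}

Section~\ref{se:model} recalls the model. Section~\ref{se:convergence} proves the results on exact convergence. Section~\ref{se:complete} treats complete information, and Section~\ref{se:regret} draws a consequence for learning. Appendix~\ref{se:symbols} lists the main symbols.

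\subsection*{Notation}

The set of Borel probability measures on a compact metric space $X$ is $\Delta(X)$, with a fixed metric for weak$^*$ convergence. Flows are row vectors and cost vectors are columns, so $yc=\sum_a y_ac_a$. The $a$th unit row vector is $e_a$. Rows and columns of matrices are attached to populations, and \emph{an entry is always zero when its row and column belong to different populations}. Likewise, a pair of actions $(a,b)$ always lies within one population.

\section{Bayesian nonatomic games}\label{se:model}

We use the model of KST.

\begin{definition}
A \emph{Bayesian nonatomic game} $\Gamma$ consists of:
\begin{enumerate}
\item a finite set $\K$ of populations, where population $k$ has mass $\gamma^k>0$;
\item disjoint finite action sets $\A^k$, with union $\A$ and set of flows
\[
\Y=\Bigl\{y\in\R_+^{\A}:\ \textstyle\sum_{a\in\A^k}y_a=\gamma^k\text{ for all }k\Bigr\};
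\]
\item a finite set of states $\Theta$ with a full-support prior $p$;
\item a continuous cost function $c\colon\Y\times\Theta\to\R^{\A}$.
\end{enumerate}
\end{definition}

An \emph{outcome} is a measure $\mu\in\Delta(\Y\times\Theta)$ with marginal $p$ on $\Theta$. It is \emph{carried by} $X\subseteq\Y$ if $y\in X$ almost surely. Put
\[
D_{ab}(\mu)=\E_\mu\bigl[y_a\bigl(c_b(y,\theta)-c_a(y,\theta)\bigr)\bigr].
\]

\begin{definition}
An outcome $\mu$ is a \emph{Bayes correlated Wardrop equilibrium} if $D_{ab}(\mu)\ge0$ for all pairs $(a,b)$. It is \emph{strict} if $D_{ab}(\mu)>0$ whenever $a\neq b$.
\end{definition}

The set $\BCWE(\Gamma)$ of these equilibria is nonempty, convex, and compact.

We use two kinds of perturbations. For a vector of \emph{tolls} $\tau\in\R^\A$, the game $\Gamma+\tau$ has costs $c+\tau$. Let $\M$ be the space of symmetric matrices indexed by $\A$. For $M\in\M$, the game $\Gamma+M$ has costs $c(y,\theta)+My^\top$. This perturbation does not depend on the state and does not link different populations. It is the gradient of $\frac12yMy^\top$, so it preserves the class of potential games.

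The game is \emph{monotone} if
\begin{equation}\label{eq:monotone}
(y-z)\bigl(c(y,\theta)-c(z,\theta)\bigr)\ge0\qquad\text{for all }y,z\in\Y,\ \theta\in\Theta,
\end{equation}
and \emph{strictly monotone} if the inequality is strict for $y\ne z$. In a \emph{congestion game}, actions are sets of resources, the load on resource $j$ is $\ell_j(y)=\sum_{a\ni j}y_a$, and $c_a(y,\theta)=\sum_{j\in a}h_j(\ell_j(y),\theta)$ with $h_j$ continuous. The left side of \eqref{eq:monotone} is then
\begin{equation}\label{eq:congestion}
\sum_j\bigl(\ell_j(y)-\ell_j(z)\bigr)\bigl(h_j(\ell_j(y),\theta)-h_j(\ell_j(z),\theta)\bigr),
\end{equation}
so nondecreasing resource costs give a monotone game.

\section{Convergence}\label{se:convergence}

A \emph{finite version} of $\Gamma$ has finitely many players, divided into the populations. Player $i$ of population $k$ has action set $\A^k$, a weight $w_i>0$, and a cost $C_i(\ba,\theta)$ that depends on the action profile and the state. The weights in population $k$ add up to $\gamma^k$. The flow of a profile is $y_a(\ba)=\sum_iw_i\ind\{a_i=a\}$.

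\begin{definition}
A sequence $(\Gamma^n)$ of finite versions is \emph{approximating} if
\[
\max_i w_i\to0\qquad\text{and}\qquad\max_{i,\ba,\theta}\bigl|C_i(\ba,\theta)-c_{a_i}(y(\ba),\theta)\bigr|\to0 .
\]
A finite version is \emph{standard} if $C_i(\ba,\theta)=c_{a_i}(y(\ba),\theta)$.
\end{definition}

KST consider standard versions. The wider class also allows, for instance, players who do not count their own weight in the flow.

A \emph{BCE} of a finite version is a law of $(\ba,\theta)$, with marginal $p$ on $\Theta$, such that
\begin{equation}\label{eq:BCE}
\E\bigl[\ind\{a_i=a\}\bigl(C_i(b,\ba_{-i},\theta)-C_i(\ba,\theta)\bigr)\bigr]\ge0\qquad\text{for all }i,a,b .
\end{equation}
Its outcome is the law of $(y(\ba),\theta)$. All BCE below are exact. The first lemma is Proposition~1 of KST, with the same proof.

\begin{lemma}\label{le:upper}
Along an approximating sequence, every accumulation point of BCE outcomes is a BCWE.
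\end{lemma}

\begin{proof}
Multiply \eqref{eq:BCE} by $w_i$ and sum over the population of $a$. Since $c$ is uniformly continuous, the outcome $\mu^n$ satisfies $D_{ab}(\mu^n)\ge-o(1)$. The map $D_{ab}$ is continuous.
\end{proof}

\begin{definition}
The game $\Gamma$ is \emph{robust} if, for every approximating sequence $(\Gamma^n)$ and every $\mu\in\BCWE(\Gamma)$, there are BCE outcomes $\mu^n$ of $\Gamma^n$ with $\mu^n\to\mu$.
\end{definition}

By Lemma~\ref{le:upper} and compactness, this says that the sets of BCE outcomes converge to $\BCWE(\Gamma)$ in the Hausdorff metric. Convergence can fail even for standard versions.

\begin{example}\label{ex:fail}
Take one state and one population of mass $1$. If there are two actions and $c_1=c_2=y_1$, then every outcome is a BCWE. But action $2$ is strictly dominant in every standard version, whatever the weights.

Convergence can also fail with a convex potential. Take three actions, $x=\sqrt2y_1-y_2$, and $c=(\sqrt2x,-x,0)^\top$, which is the gradient of $x^2/2$. The Dirac mass on any flow with $x=0$ is a BCWE. In a BCE of a standard version, each player has nonpositive expected cost, because action $3$ is free. Summing with weights gives $\E[x^2]\le0$. If the weights are equal, flows are rational, so $y=(0,0,1)$ almost surely.
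\end{example}

To characterize robustness we adapt dual reduction. A \emph{generator} is a square matrix $Q$, indexed by $\A$, with nonnegative off-diagonal entries and zero row sums. For every outcome,
\begin{equation}\label{eq:generator}
\E_\mu[yQc(y,\theta)]=\sum_{a\ne b}Q_{ab}D_{ab}(\mu).
\end{equation}
Let $R$ be the set of recurrent classes of the Markov chain generated by $Q$. Let $\pi$ be the $R\times\A$ matrix whose row $r$ is the invariant distribution of class $r$. Let $\rho$ be the $\A\times R$ matrix of absorption probabilities, and $\Pi=\rho\pi$. We use the elementary facts
\[
\pi\rho=I,\qquad\pi Q=0,\qquad Q\rho=0,\qquad yQ=0\iff y=y\Pi,
\]
and that $e^{uQ}\to\Pi$ exponentially fast as $u\to\infty$.

\begin{definition}
A \emph{dual vector} of $\Gamma$ is a generator $Q\ne0$ such that $yQc(y,\theta)\le0$ for all $(y,\theta)\in\Y\times\Theta$. The associated \emph{reduced game} $\Gamma'$ has the same populations, states, and prior as $\Gamma$. Its actions are the elements of $R$, its set of flows is denoted by $\Sig$, and its costs are
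\begin{equation}\label{eq:reduced}
c'(s,\theta)=\pi c(s\pi,\theta).
\end{equation}
A \emph{reduction} consists of $m\ge0$ such steps $(\pi_1,\rho_1),\dots,(\pi_m,\rho_m)$, each applied to the preceding game. We write $\pi=\pi_m\cdots\pi_1$ and $\rho=\rho_1\cdots\rho_m$, so that the last game $\Gamma'$ is again given by \eqref{eq:reduced}. The reduction is \emph{full} if $\Gamma'$ has no dual vector. It is \emph{lossless} if every BCWE of $\Gamma$ is carried by $\Sig\pi$.
\end{definition}

A step deletes the transient actions and merges each recurrent class into one mixed action. It lowers the number of actions, so full reductions exist. For a stochastic matrix $\sigma$ and a law $\nu$ of $(s,\theta)$, we write $\nu\sigma$ for the law of $(s\sigma,\theta)$.

\begin{theorem}\label{th:robust}
For every Bayesian nonatomic game $\Gamma$, the following are equivalent.
\begin{enumerate}
\item The game $\Gamma$ is robust.
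\item If continuous cost functions $c^m$ converge uniformly to $c$, then every BCWE of $\Gamma$ is a limit of BCWE of the games with costs $c^m$.
\item For every positive semidefinite $M\in\M$, every BCWE of $\Gamma$ is a limit, as $t\downarrow0$, of BCWE of $\Gamma+tM$.
\item Every full reduction of $\Gamma$ is lossless.
\item Some full reduction of $\Gamma$ is lossless.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:generic}
For every Bayesian nonatomic game $\Gamma$, the set of $M\in\M$ such that $\Gamma+M$ is not robust is Lebesgue null and meager.
\end{theorem}

The proof of Theorem~\ref{th:robust} is organized around one matrix $M$. Adding $tM$ to the costs, for any $t>0$, destroys every BCWE that a given reduction loses. This gives necessity. For sufficiency, the mediator tells each player only which reduced action to take, and lets her choose among the original actions that belong to it. For $t>0$ the resulting game has a unique equilibrium in the limit. We then follow exact equilibria of the finite game from $t=1$ down to $t=0$. Four lemmas are needed.

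\begin{lemma}\label{le:reduction}
Every reduction satisfies $\pi\rho=I$ and
\begin{equation}\label{eq:super}
c(s\pi,\theta)\ge\rho\,c'(s,\theta)\qquad\text{for all }(s,\theta).
\end{equation}
If $\pi_{ra}>0$, then $\rho_{ar}=1$, $c_a(s\pi,\theta)=c'_r(s,\theta)$, and every outcome $\nu$ of $\Gamma'$ satisfies
\begin{equation}\label{eq:lift}
D_{ab}(\nu\pi)\ge\pi_{ra}\sum_{r'}\rho_{br'}D'_{rr'}(\nu),
\end{equation}
where $D'$ refers to $\Gamma'$. Equality holds if column $b$ of $\pi$ is nonzero. Consequently, $\nu$ is a BCWE of $\Gamma'$ if and only if $\nu\pi$ is a BCWE of $\Gamma$.
\end{lemma}

\begin{proof}
The identity $\pi\rho=I$ and \eqref{eq:super} are preserved under composition, so consider one step $Q$. Let $y=s\pi$ and $a\in\A^k$. Obtain $z$ from $y$ by moving all of population $k$ to $a$, and put $y_t=y+t(z-y)$. Then $y_tQ=t\gamma^ke_aQ$, so $e_aQc(y_t,\theta)\le0$ for $t\in(0,1]$. Letting $t\downarrow0$ gives $Qc(y,\theta)\le0$. Hence $e^{uQ}c(y,\theta)$ is nonincreasing in $u$, and $\rho\pi c(y,\theta)\le c(y,\theta)$. This is \eqref{eq:super}.

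Now take any reduction. Since $\pi$ and $\rho$ are stochastic and $\pi\rho=I$, the inequality $\pi_{ra}>0$ forces $\rho_{ar}=1$. So the rows of $\pi$ have disjoint supports, and $(s\pi)_a=s_r\pi_{ra}$. Multiplying \eqref{eq:super} by $\pi$ gives an equality. Thus \eqref{eq:super} is an equality in every coordinate in the support of a row of $\pi$. This proves the formula for $c_a$ and \eqref{eq:lift}, with its equality case. The last assertion follows, because the other actions have zero flow under $\nu\pi$.
\end{proof}

\begin{lemma}\label{le:strict}
A game without dual vectors has a strict BCWE.
\end{lemma}

\begin{proof}
Otherwise the convex set of vectors $(D_{ab}(\mu))_{a\ne b}$ misses the open positive orthant. By separation and \eqref{eq:generator}, some generator $Q\neq0$ satisfies $\E_\mu[yQc(y,\theta)]\le0$ for all outcomes $\mu$. Apply this to an outcome with an arbitrary flow in one state and a $Q$-invariant flow in all other states. As $p$ has full support, $Q$ is a dual vector.
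\end{proof}

Given a reduction, write $a\to b$ if the support of row $b$ of $\rho$ is contained in the support of row $a$.

\begin{lemma}\label{le:matrix}
For every reduction there is a positive semidefinite $M\in\M$ with the following property. If $t>0$ and an outcome satisfies the obedience constraints of $\Gamma+tM$ for all pairs $a\to b$, then it is carried by $\Sig\pi$.
\end{lemma}

\begin{proof}
We use induction on the number of steps. With no step, take $M=0$. Otherwise let $Q$ be the first dual vector, with matrices $\pi_1,\rho_1$, $\Pi=\rho_1\pi_1$, and reduced game $\Gamma_1$. The remaining steps form a reduction $(\tilde\pi,\tilde\rho)$ of $\Gamma_1$. Let $M_1$ be a matrix for it, and set
\[
M_0=\int_0^\infty(e^{uQ}-\Pi)(e^{uQ}-\Pi)^\top du,\qquad M=M_0+\rho_1M_1\rho_1^\top .
\]
Integrating the derivative of the integrand gives $QM_0+M_0Q^\top=-(I-\Pi)(I-\Pi)^\top$. Since $Q\rho_1=0$,
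\begin{equation}\label{eq:lyapunov}
yQ\bigl(c(y,\theta)+tMy^\top\bigr)\le-\tfrac t2\,\|y-y\Pi\|^2 .
\end{equation}
So $Q$ is a dual vector of $\Gamma+tM$. Since $\pi_1M_0=0$ and $\pi_1\rho_1=I$, its reduced game is $\Gamma_1+tM_1$.

Let $\mu$ satisfy the constraints in the statement. The identity $Q\rho=0$ shows that $a\to b$ whenever $a\ne b$ and $Q_{ab}>0$. By \eqref{eq:generator}, the left side of \eqref{eq:lyapunov} has nonnegative expectation under $\mu$. Hence $y=y\Pi$ almost surely, and $\mu=\mu_1\pi_1$ for an outcome $\mu_1$ of $\Gamma_1$.

Suppose that $r\to r'$ for $\tilde\rho$, and choose $a$ and $b$ in the recurrent classes $r$ and $r'$ of $Q$. Rows $a$ and $b$ of $\rho=\rho_1\tilde\rho$ are rows $r$ and $r'$ of $\tilde\rho$, so $a\to b$. By the equality case of \eqref{eq:lift}, $\mu_1$ satisfies the constraint $(r,r')$ of $\Gamma_1+tM_1$. By induction $\mu_1$ is carried by $\Sig\tilde\pi$, so $\mu$ is carried by $\Sig\pi$.
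\end{proof}

The last lemma concerns games with signals. Fix finite sets of signals $R^k$, with disjoint union $R$ and set of flows $\Sig$. Fix $\nu\in\Delta(\Sig\times\Theta)$ with marginal $p$, and nonempty sets $B_r\subseteq\A^k$ for $r\in R^k$. Let $\Sigma$ be the set of stochastic $R\times\A$ matrices whose row $r$ is supported in $B_r$. For $\sigma\in\Sigma$, $r\in R^k$, and $b\in\A^k$, put
\[
F_{rb}(\sigma)=\E_\nu[s_r\,c_b(s\sigma,\theta)].
\]
Then
\begin{equation}\label{eq:DF}
D_{ab}(\nu\sigma)=\sum_r\sigma_{ra}\bigl(F_{rb}(\sigma)-F_{ra}(\sigma)\bigr).
\end{equation}
Call $\sigma$ a \emph{restricted equilibrium} of $\Gamma$ if $\sigma_{ra}>0$ implies that $a$ minimizes $F_{r\cdot}(\sigma)$ over $B_r$. These are the fixed points of the map that sends $\sigma$ to the projection of $\sigma-F(\sigma)$ on $\Sigma$, so they exist by Brouwer's theorem.

In a finite version, draw $(s,\theta)$ from $\nu$. Then give the players independent private signals, where player $i$ of population $k$ receives $r_i=r\in R^k$ with probability $s_r/\gamma^k$. Her strategy $\sigma^i$ assigns a distribution $\sigma^i_r$ on $B_r$ to each $r\in R^k$. Define the \emph{average} $\bar\sigma\in\Sigma$ of a strategy profile, and the costs $f^i_{rb}$, by
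\[
\bar\sigma_r=\sum_{i\text{ in }k}\frac{w_i}{\gamma^k}\,\sigma^i_r,\qquad
f^i_{rb}=\gamma^k\E\bigl[\ind\{r_i=r\}\,C_i(b,\ba_{-i},\theta)\bigr].
\]
The profile is a \emph{restricted equilibrium} if each $\sigma^i_r$ is supported on the minimizers of $f^i_{r\cdot}$ over $B_r$. These profiles are again the fixed points of a continuous projection map. If the actions used also minimize $f^i_{r\cdot}$ over $\A^k$, then the profile induces a BCE, because the left side of \eqref{eq:BCE} equals $\sum_r\sigma^i_{ra}(f^i_{rb}-f^i_{ra})/\gamma^k$.

\begin{lemma}\label{le:signals}
Along an approximating sequence, uniformly over strategy profiles,
\[
\max_{i,r,b}|f^i_{rb}-F_{rb}(\bar\sigma)|\to0,
\]
and the distance between the induced outcome and $\nu\bar\sigma$ tends to zero. Every accumulation point of averages of restricted equilibria is a restricted equilibrium of $\Gamma$.
\end{lemma}

\begin{proof}
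Given $(s,\theta)$, the actions are independent and $y(\ba)$ has mean $s\bar\sigma$. Each of its coordinates in population $k$ has variance at most $\gamma^k\max_iw_i$. So $y(\ba)-s\bar\sigma\to0$ in probability, uniformly. Given $(s,\theta)$, the signal $r_i$ is independent of $\ba_{-i}$, and replacing $a_i$ by $b$ changes each coordinate of the flow by at most $w_i$. The first two claims follow by uniform continuity.

Suppose that averages of restricted equilibria converge to $\sigma$, and that $F_{ra}(\sigma)>F_{rb}(\sigma)$ with $b\in B_r$. Then eventually no player uses $a$ after the signal $r$. Hence $\sigma_{ra}=0$.
\end{proof}

We also use the following theorem of \citet{Browder}; see \citet{SS} for a short proof. \emph{If $X$ is a nonempty compact convex subset of a Euclidean space and $g\colon[0,1]\times X\to X$ is continuous, then $\{(t,x):g(t,x)=x\}$ has a connected subset that meets both $\{0\}\times X$ and $\{1\}\times X$.}

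\begin{proof}[Proof of Theorem~\ref{th:robust}]
(a)$\Rightarrow$(b). By Lemma~\ref{le:upper}, the game with costs $c^m$ has a standard version with weights at most $1/m$, all of whose BCE outcomes lie within $1/m$ of its set of BCWE. These finite games form an approximating sequence for $\Gamma$. Now apply (a).

(b)$\Rightarrow$(c) and (d)$\Rightarrow$(e) are immediate.

(c)$\Rightarrow$(d). Given a full reduction, take $M$ from Lemma~\ref{le:matrix}. For $t>0$, every BCWE of $\Gamma+tM$ is carried by the closed set $\Sig\pi$. By (c), so is every BCWE of $\Gamma$.

(e)$\Rightarrow$(a). Fix a lossless full reduction, a matrix $M$ from Lemma~\ref{le:matrix}, and an approximating sequence $(\Gamma^n)$. By Lemma~\ref{le:reduction}, the BCWE of $\Gamma$ are the outcomes $\nu\pi$ with $\nu\in\BCWE(\Gamma')$. By Lemma~\ref{le:strict} and convexity, the strict BCWE are dense in $\BCWE(\Gamma')$. The set of limits of BCE outcomes of $\Gamma^n$ is closed. It therefore suffices to approximate $\nu\pi$ when $\nu$ is strict. In that case $\E_\nu[s_r]>0$ for every $r$: this follows from strictness, unless $r$ is the only action of its population.

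Use the actions of $\Gamma'$ as signals, with law $\nu$ and sets $B_r=\{a:\rho_{ar}=1\}$. These sets are disjoint, $\pi\in\Sigma$, and $\sigma\rho=I$ for all $\sigma\in\Sigma$. We first note that
\begin{equation}\label{eq:identify}
\text{if $\sigma\in\Sigma$ and $\nu\sigma$ is carried by $\Sig\pi$, then $\sigma=\pi$.}
\end{equation}
Indeed, $s\sigma=s'\pi$ implies $s=s'$ on multiplying by $\rho$. So $s_r(\sigma_{ra}-\pi_{ra})=0$ almost surely for every $a\in B_r$.

If $b\notin B_r$ belongs to the population of $r$, Lemma~\ref{le:reduction} and strictness give
\[
F_{rb}(\pi)-\min_{a\in B_r}F_{ra}(\pi)\ge\sum_{r'}\rho_{br'}D'_{rr'}(\nu)>0 .
\]
Choose $\delta,\eta>0$ such that, for all these $r$ and $b$,
\begin{equation}\label{eq:gap}
F_{rb}(\sigma)\ge\min_{a\in B_r}F_{ra}(\sigma)+\eta\qquad\text{whenever }\|\sigma-\pi\|\le\delta .
\end{equation}

\emph{Claim. Let $\sigma$ be a restricted equilibrium of $\Gamma+tM$. If $t>0$, or if $t=0$ and $\|\sigma-\pi\|\le\delta$, then $\sigma=\pi$.}

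Suppose that $t>0$. If $a\in B_r$ and $a\to b$, then $b\in B_r$, and $\nu\sigma$ satisfies the constraint $(a,b)$ of $\Gamma+tM$ by \eqref{eq:DF}. Actions outside the sets $B_r$ have zero flow. So $\nu\sigma$ is carried by $\Sig\pi$, by Lemma~\ref{le:matrix}. If instead $t=0$ and $\|\sigma-\pi\|\le\delta$, then \eqref{eq:DF} and \eqref{eq:gap} show that $\nu\sigma$ is a BCWE of $\Gamma$. It is carried by $\Sig\pi$ because the reduction is lossless. In both cases \eqref{eq:identify} proves the claim.

Let $\Gamma^n_t$ be the finite game with costs $C_i(\ba,\theta)+t\,(My(\ba)^\top)_{a_i}$. If $t_n\to t$, then $(\Gamma^n_{t_n})$ is an approximating sequence for $\Gamma+tM$. By the claim, Lemma~\ref{le:signals}, and compactness, the following hold for all large $n$:
\begin{itemize}
\item for no $t\in[0,1]$ does $\Gamma^n_t$ have a restricted equilibrium with $\|\bar\sigma-\pi\|=\delta$;
\item every restricted equilibrium of $\Gamma^n_1$ has $\|\bar\sigma-\pi\|<\delta$.
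\end{itemize}
Apply Browder's theorem to the projection map of $\Gamma^n_t$, which is jointly continuous in $t$ and the strategy profile. We get a connected set of pairs consisting of a parameter $t$ and a restricted equilibrium of $\Gamma^n_t$, which meets both $t=0$ and $t=1$. On this set the continuous function $\|\bar\sigma-\pi\|$ never equals $\delta$, and it is smaller than $\delta$ at $t=1$. Hence $\Gamma^n=\Gamma^n_0$ has a restricted equilibrium whose average satisfies $\|\bar\sigma^n-\pi\|<\delta$.

By the claim and Lemma~\ref{le:signals}, $\bar\sigma^n\to\pi$ and the induced outcomes converge to $\nu\pi$. By \eqref{eq:gap} and the same lemma, for large $n$ no player gains by choosing an action outside $B_r$ after the signal $r$. So these outcomes are BCE outcomes.
\end{proof}

We turn to genericity. Under an outcome $\mu$, call $a$ \emph{used} if $\E_\mu[y_a]>0$. Call two used actions of one population \emph{twins} if $y_a/\E_\mu[y_a]=y_b/\E_\mu[y_b]$ almost surely. The \emph{pattern} of $\mu$ is the partition $\Pat$ of the used actions into classes of twins. A pair $(a,b)$ \emph{leaves} $\Pat$ if $a$ lies in a class of $\Pat$ and $b$ is outside that class. A BCWE is \emph{$\Pat$-strict} if $D_{ab}>0$ for all pairs that leave $\Pat$.

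The next lemma shows that constraints between twins are harmless. The one after it shows that all other constraints can be made strict by a symmetric perturbation.

\begin{lemma}\label{le:twins}
Let $\mu^*=\sum_{j\ge1}2^{-j}\mu_j$, where $(\mu_j)$ is dense in $\BCWE(\Gamma)$, and let $\Pat$ be the pattern of $\mu^*$. If $\Gamma$ has a $\Pat$-strict BCWE, then it is robust.
\end{lemma}

\begin{proof}
Use the classes $r\in\Pat$ as signals, with $B_r=r$. For $a\in r$, put $\pi_{ra}=\E_{\mu^*}[y_a]/\sum_{b\in r}\E_{\mu^*}[y_b]$. Then $\mu^*$ is carried by the closed set $\Sig\pi$. Hence so is each $\mu_j$, and so is every BCWE.

We verify condition (c) of Theorem~\ref{th:robust}. By convexity the $\Pat$-strict BCWE are dense, so it suffices to approximate one of them, say $\mu=\nu\pi$. As before, $\E_\nu[s_r]>0$ for all $r$, and \eqref{eq:identify} holds because the classes are disjoint.

Let $\sigma$ be a restricted equilibrium of $\Gamma$. By \eqref{eq:DF}, $\nu\sigma$ satisfies all constraints except possibly those that leave $\Pat$. So $(1-\eps)\mu+\eps\,\nu\sigma$ is a BCWE for small $\eps>0$. Thus $\nu\sigma$ is carried by $\Sig\pi$, and $\sigma=\pi$.

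Now let $\sigma_t$ be a restricted equilibrium of $\Gamma+tM$. Its accumulation points as $t\downarrow0$ are restricted equilibria of $\Gamma$, so $\sigma_t\to\pi$ and $\nu\sigma_t\to\mu$. In $\Gamma+tM$, the outcome $\nu\sigma_t$ satisfies the constraints that do not leave $\Pat$, by \eqref{eq:DF}. For small $t$ it satisfies the others too, since they are strict in the limit.
\end{proof}

Let $\M_\Pat$ be the countable set of rational matrices in $\M$ whose rows $a$ and $b$ coincide whenever $a$ and $b$ lie in the same class of $\Pat$.

\begin{lemma}\label{le:direction}
If an outcome $\mu$ has pattern $\Pat$, then some $H\in\M_\Pat$ satisfies
\begin{equation}\label{eq:direction}
\E_\mu\bigl[y_a\bigl((Hy^\top)_b-(Hy^\top)_a\bigr)\bigr]>0\qquad\text{for all pairs $(a,b)$ that leave $\Pat$.}
\end{equation}
\end{lemma}

\begin{proof}
Extend $\Pat$ to a partition of $\A$ by adding the unused actions as singletons. For each class $r$, put $x_r=\sum_{a\in r}y_a$. If $a\in r\in\Pat$, then $y_a$ is almost surely a fixed positive multiple of $x_r$. It suffices to find a symmetric matrix $N$, indexed by the classes, such that
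\[
\E_\mu\bigl[x_r\bigl((Nx^\top)_{r'}-(Nx^\top)_r\bigr)\bigr]>0\qquad\text{for $r\in\Pat$ and $r'\ne r$ in the same population.}
\]
Indeed, we can then take $N$ rational and set $H_{ab}=N_{rr'}$ for $a\in r$ and $b\in r'$.

Suppose that no such $N$ exists. By Gordan's theorem of the alternative, there is a generator $Q\ne0$ on the classes, with nonzero rows only in $\Pat$, such that $\E_\mu[xQNx^\top]=0$ for all symmetric $N$. Restrict $x$, $Q$, and $N$ to a population where $Q\ne0$, and let $G=\E_\mu[x^\top x]$. Then $\tr(NGQ)=0$ for all symmetric $N$, that is, $GQ+Q^\top G=0$.

It follows that $e^{uQ^\top}Ge^{uQ}$ is constant in $u$. So $G=\Pi^\top G\Pi$, where $\Pi=\lim_{u\to\infty} e^{uQ}$. Since $\Pi Q=0$, we get $\E_\mu\|xQ\|^2=\tr(Q^\top GQ)=0$. Thus $x$ is almost surely invariant for $Q$.

Take $r\ne r'$ with $Q_{rr'}>0$. As $\E_\mu[x_r]>0$, the class $r$ is a recurrent state of the chain, and $r'$ communicates with it. By invariance, $x_{r'}$ is almost surely a fixed positive multiple of $x_r$. Then the actions in $r'$ are used and are twins of those in $r$, a contradiction.
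\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
For each of the finitely many patterns $\Pat$, let $O_\Pat$ be the set of $M$ such that $\Gamma+M$ has a $\Pat$-strict BCWE. For $H\in\M_\Pat$, let $E_{\Pat,H}$ be the set of $M$ such that $\Gamma+M$ has a BCWE that satisfies \eqref{eq:direction} and uses only actions in classes of $\Pat$.

Each of these sets is the projection of a set of pairs $(M,\mu)$ defined by finitely many weak and strict inequalities between continuous functions. The space of such pairs is metric and $\sigma$-compact. So $O_\Pat$ and $E_{\Pat,H}$ are $\sigma$-compact, and $Z_{\Pat,H}=E_{\Pat,H}\setminus O_\Pat$ is Borel.

Suppose that $\Gamma+M$ is not robust, and define $\mu^*$ and $\Pat$ for this game as in Lemma~\ref{le:twins}. That lemma gives $M\notin O_\Pat$. Lemma~\ref{le:direction}, applied to $\mu^*$, gives $M\in E_{\Pat,H}$ for some $H$. So the countably many sets $Z_{\Pat,H}$ cover all nonrobust perturbations.

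Let $M\in E_{\Pat,H}$, with corresponding BCWE $\mu$, and let $t>0$. Adding $tH$ to the game leaves the constraints within classes unchanged. It makes the constraints that leave $\Pat$ strict, and the remaining ones concern unused actions. Hence $M+tH\in O_\Pat$. If $H=0$, this shows that $Z_{\Pat,H}$ is empty. Otherwise it shows that every line parallel to $H$ meets $Z_{\Pat,H}$ at most once. The set is therefore null by Fubini's theorem and meager by the Kuratowski--Ulam theorem.
\end{proof}

The next example shows that tolls cannot replace the matrices $M$ in Theorem~\ref{th:generic}, even for standard versions with equal weights.

\begin{example}\label{ex:pennies}
There is one state, and there are two populations of mass $1$ with two actions each. Let $x$ and $z$ be their flows on the first action. The costs are $(z-z^*+x^2,\ x^2)$ in population~1 and $(x^*-x,\ 0)$ in population~2, where $x^*,z^*\in(0,1)$. Up to constants, small tolls only move $x^*$ and $z^*$. Any outcome with $z=z^*$ almost surely and $\E[x]=x^*$ is a BCWE.

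Consider a BCE of the standard version with $n$ equal players in each population. No player gains by ignoring her recommendation and choosing the first action with probability $x^*$ in population~1, or $z^*$ in population~2. Averaging these inequalities over each population gives
\[
\E[(x-x^*)(z-z^*)]\le\tfrac2n\E[x(x^*-x)]+\tfrac1{n^2},\qquad\E[(z-z^*)(x^*-x)]\le0 .
\]
Adding them gives $\E[x(x-x^*)]\le1/(2n)$. So none of the above BCWE in which $x$ has positive variance is a limit of BCE outcomes.
\end{example}

In monotone games Lemma~\ref{le:signals} gives exact convergence without any perturbation.

\begin{proposition}\label{pr:monotone}
Let $\mu$ be a BCWE of $\Gamma$, and let $(\Gamma^n)$ be an approximating sequence.
\begin{enumerate}
\item If $\Gamma$ is strictly monotone, then there are BCE outcomes $\mu^n\to\mu$. If the flow under $\mu$ is a function of the state, the actions in these BCE can be taken independent given the state.
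\item If $\Gamma$ is a congestion game with nondecreasing resource costs, then there are BCE under which the joint law of the state and the resource costs converges to its law under $\mu$. If resource costs are strictly increasing, the same holds for the loads.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $R=\A$, $\nu=\mu$, and $B_r=\A^k$ for $r\in\A^k$. Choose a restricted equilibrium of each $\Gamma^n$. Nothing is restricted here, so it induces a BCE. By Lemma~\ref{le:signals}, each accumulation point of the outcomes is $\mu\sigma$ for some restricted equilibrium $\sigma$ of $\Gamma$. The identity matrix is also a restricted equilibrium, because $\mu$ is a BCWE. The two equilibrium conditions give
\[
\E_\mu[(s\sigma-s)c(s\sigma,\theta)]\le0\le\E_\mu[(s\sigma-s)c(s,\theta)].
\]
By monotonicity, $(s\sigma-s)(c(s\sigma,\theta)-c(s,\theta))=0$ almost surely. In case (a) this yields $s\sigma=s$. The independence claim holds because actions are independent given $(s,\theta)$. In case (b), every term of \eqref{eq:congestion} vanishes for the flows $s\sigma$ and $s$.
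\end{proof}

\section{Correlated equilibria and Wardrop equilibria in monotone and potential games}\label{se:complete}

From now on there is one state, which we omit from the notation. A flow $y$ is a \emph{Wardrop equilibrium} (WE) if $(x-y)c(y)\ge0$ for all $x\in\Y$, that is, if it uses only cheapest actions. A BCWE is now called a \emph{correlated Wardrop equilibrium} (CWE). A measure $\mu\in\Delta(\Y)$ is a \emph{coarse correlated Wardrop equilibrium} (CCWE) if $\sum_aD_{ab}(\mu)\ge0$ for every $b$. Equivalently, $\E_\mu[(x-y)c(y)]\ge0$ for all $x\in\Y$. We always have
\[
\Delta(\WE(\Gamma))\subseteq\CWE(\Gamma)\subseteq\CCWE(\Gamma).
\]
A \emph{potential} is a $C^1$ function $\Phi$ on a neighborhood of $\Y$ whose gradient on $\Y$ is $c$. KST prove that both inclusions are equalities if there is a convex potential. Such a game is monotone.

For $B\subseteq\A$, let $\Gamma_B$ be the game in which only the actions in $B$ are available.

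\begin{theorem}\label{th:monotone}
Let $\Gamma$ be a monotone game with one population. Let $B$ be the set of actions that are cheapest at every WE. Then $B\neq\emptyset$ and $\CWE(\Gamma)\subseteq\Delta(\WE(\Gamma_B))$. Moreover,
\[
\CWE(\Gamma)=\Delta(\WE(\Gamma))\iff\WE(\Gamma_B)=\WE(\Gamma).
\]
These equalities hold if the WE is unique, or if some WE has full support.
\end{theorem}

The proof first shows that the expected flow, given any recommendation, is a WE. This confines the realized flow to the affine hull of the set of equilibria. There, monotonicity forces the actions in $B$ to have equal costs. We use Minty's lemma \citep{Minty}: \emph{if $c$ is continuous and monotone, then $q\in\Y$ is a WE if and only if $(x-q)c(x)\ge0$ for all $x\in\Y$.} In particular, the set of WE is convex.

\begin{proof}
Normalize the mass of the population to $1$. Let $W=\WE(\Gamma)$, let $L$ be its affine hull, and fix $z$ in its relative interior. Put $g_b(y)=(e_b-y)c(y)$, and let $B_z=\{b:g_b(z)=0\}$ be the set of cheapest actions at $z$. Every flow in $W$, hence every flow in $L$, is supported in $\supp z\subseteq B_z$. Define
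\[
Z=\{y\in L\cap\Y:\ (y-x)c(y)=0\text{ for all }x\in L\}.
\]
For $y,x\in W$ we have $0\ge(y-x)c(y)\ge(y-x)c(x)\ge0$. So $W\subseteq Z$.

\emph{Step 1: $g_b(y)\le0$ for all $y\in Z$ and $b\in B_z$.}
Write $z=\lambda y+(1-\lambda)y'$ with $y'\in W$ and $\lambda\in(0,1)$. Put $x_t=z+t(e_b-z)$ for $t\in(0,1]$. By monotonicity and the definition of $Z$,
\[
(x_t-y)c(x_t)\ge(x_t-y)c(y)=t(e_b-z)c(y)=t\,g_b(y).
\]
The same inequality holds for $y'$, and $g_b(y')\ge0$. Averaging the two and dividing by $t$ gives $(e_b-z)c(x_t)\ge\lambda g_b(y)$. As $t\downarrow0$, the left side tends to $g_b(z)=0$. This proves the step. Applied to $y\in W$, it shows that $B_z=B$. In particular, $W\subseteq\WE(\Gamma_B)$.

\emph{Step 2: every CWE $\mu$ is carried by $Z$.}
For $x\in W$, the function $(y-x)c(y)$ is nonnegative, by Minty's lemma. Its expectation is $-\sum_{a,b}x_bD_{ab}(\mu)\le0$. Hence
\begin{equation}\label{eq:null}
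(y-x)c(y)=0\ \text{ on }\supp\mu,\qquad\text{and}\qquad x_bD_{ab}(\mu)=0\ \text{ for all }a,b .
\end{equation}
For a used action $a$, let $q_a=\E_\mu[y_ay]/\E_\mu[y_a]$. For every $x\in\Y$, monotonicity and \eqref{eq:null}, applied to $z$, give
\begin{align*}
\E_\mu[y_a]\,(x-q_a)c(x)&=\E_\mu[y_a(x-y)c(x)]\ge\E_\mu[y_a(x-y)c(y)]\\
&=\E_\mu[y_a(x-z)c(y)]=\sum_b(x_b-z_b)D_{ab}(\mu)\ge0 .
\end{align*}
So $q_a\in W$ by Minty's lemma. If a column vector $u$ is orthogonal to $W$, then $\E_\mu[y_a(yu)]=0$ for all $a$, and therefore $\E_\mu[(yu)^2]=0$. Thus $\supp\mu$ lies in the linear span of $W$. As flows have mass $1$, it lies in $L$. With \eqref{eq:null} this proves the step.

\emph{Step 3: conclusion.}
Let $\mu$ be a CWE and $b\in B$. Then $g_b\le0$ on $\supp\mu$ by Steps 1 and~2, while $\E_\mu[g_b]=\sum_aD_{ab}(\mu)\ge0$. So $g_b=0$ on $\supp\mu$. Every flow in $\supp\mu$ is therefore a WE of $\Gamma_B$. This proves the inclusion and the implication ``$\Leftarrow$''.

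Conversely, let $y\in\WE(\Gamma_B)\setminus W$. The game $\Gamma_B$ is monotone, so $y'=z+\eps(y-z)$ is a WE of $\Gamma_B$. For small $\eps>0$, every action outside $B$ is strictly more expensive at $y'$ than the cheapest action in $B$. So $y'\in W\setminus\{z\}$, and $\supp y\subseteq\supp y'$. Put probability $\eps'$ on $y$ and $1-\eps'$ on $y'$. The constraints $(a,b)$ with $b\in B$ hold at both flows. Those with $a\in\supp y'$ and $b\notin B$ are strict at $y'$, so they hold for small $\eps'>0$. The others are trivial. We obtain a CWE outside $\Delta(W)$.

Since $y'\ne z$, this case cannot occur when the WE is unique. If some WE has full support, then so does $z$, and $B=\A$.
\end{proof}

The next example shows that the condition in Theorem~\ref{th:monotone} can fail, and that the theorem extends neither to coarse equilibria nor to several populations.

\begin{example}
The costs $c=(-y_3,\ y_3,\ y_1-y_2)^\top$ are monotone. The WE are the flows with $y_3=0$ and $y_1\ge y_2$. So $B=\{1,2\}$, and every flow on $B$ is a WE of $\Gamma_B$. Hence some CWE is not a mixture of WE.

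Rock--paper--scissors, with $c=(y_2-y_3,\ y_3-y_1,\ y_1-y_2)^\top$, is monotone and has a unique WE. By Theorem~\ref{th:monotone} it has a unique CWE. But the uniform distribution on the three pure flows is a CCWE.

The two-population game of Example~\ref{ex:pennies} is monotone and has a unique WE, which has full support. It has infinitely many CWE.
\end{example}

We now ask when the mixture property survives all tolls. A game is \emph{paramonotone} if it is monotone and equality in \eqref{eq:monotone} implies that $c(y)-c(z)$ is constant on each $\A^k$.

\begin{theorem}\label{th:tolls}
Consider the following properties of a nonatomic game $\Gamma$.
\begin{enumerate}
\item The game is paramonotone.
\item $\CCWE(\Gamma+\tau)=\Delta(\WE(\Gamma+\tau))$ for all $\tau\in\R^\A$.
\item $\CWE(\Gamma+\tau)=\Delta(\WE(\Gamma+\tau))$ for all $\tau\in\R^\A$.
\end{enumerate}
Then \textup{(a)$\Rightarrow$(b)$\Rightarrow$(c)}. If there is one population, \textup{(a)} and \textup{(b)} are equivalent. If $\Gamma$ has a potential $\Phi$, with any number of populations, each of the three properties is equivalent to convexity of $\Phi$ on $\Y$.
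\end{theorem}

\begin{proof}
The implication (b)$\Rightarrow$(c) is clear. For (a)$\Rightarrow$(b) we may take $\tau=0$, since tolls preserve (a). Let $\mu$ be a CCWE and $z$ a WE. Then $(y-z)c(y)\ge(y-z)c(z)\ge0$, and the first term has nonpositive expectation. So both terms vanish on $\supp\mu$. There $c(y)-c(z)$ is constant on each $\A^k$, and
\[
(x-y)c(y)=(x-y)c(z)=(x-z)c(z)\ge0\qquad\text{for all }x\in\Y .
\]
Thus $\mu$ is carried by the set of WE.

For the converses, associate with two flows $y,z$ the vector $d=c(y)-c(z)$, the tolls $\tau=-\frac12(c(y)+c(z))$, and the uniform distribution $\mu$ on $y$ and $z$. In $\Gamma+\tau$, the cost vectors at $y$ and $z$ are $d/2$ and $-d/2$. So in this game
\begin{equation}\label{eq:twopoint}
D_{ab}(\mu)=\tfrac14(y_a-z_a)(d_b-d_a).
\end{equation}

\emph{One population: \textup{(b)$\Rightarrow$(a)}.}
Let $\gamma$ be the mass, and suppose that $(y-z)d\le0$. Summing \eqref{eq:twopoint} over $a$ shows that $\mu$ is a CCWE of $\Gamma+\tau$. By (b), both flows are WE of that game, so $yd=\gamma\min_ad_a$ and $zd=\gamma\max_ad_a$. If $(y-z)d=0$, then $d$ is constant. If $(y-z)d<0$, we may assume by continuity that $y$ has full support. Then $d$ is again constant, which contradicts $(y-z)d<0$.

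\emph{A convex potential implies \textup{(a)}.}
The gradient of a convex function is monotone. Suppose that $(y-z)d=0$. Then $\Phi(y)=\Phi(z)+(y-z)c(z)$. So $y$, like $z$, minimizes $x\mapsto\Phi(x)-xc(z)$ on $\Y$, which gives $(x-y)d\ge0$ for all $x\in\Y$. By symmetry, $(x-z)d\le0$. Since $yd=zd$, the function $x\mapsto xd$ is constant on $\Y$. Hence $d$ is constant on each $\A^k$.

\emph{A nonconvex potential violates \textup{(c)}.}
By continuity, $\Phi$ rises above its chord on some segment in the relative interior of $\Y$. Let $m$ be the first point of this segment at which the excess is maximal. Put $\Psi(v)=\Phi(m+v)+\Phi(m-v)$. Then $\Psi(v)<\Psi(0)$ for all small $v\ne0$ parallel to the segment. Let
\[
U=\Bigl\{v\in\R^\A:\ \textstyle\sum_{a\in\A^k}v_a=0\text{ for all }k,\ \ \|v\|_1\le\eps\Bigr\},
\]
where $\eps>0$ is so small that $m\pm v$ are flows of full support for all $v\in U$. For small $\lambda_0>0$, the function $\Psi+\lambda_0\|\cdot\|_1$ attains its minimum on $U$ at some $v\ne0$. Take $y=m+v$ and $z=m-v$, so that $d=\nabla\Psi(v)$.

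By first-order optimality, $v$ minimizes the convex function $u\mapsto ud+\lambda_0\|u\|_1$ on $U$. The Karush--Kuhn--Tucker conditions, which apply because $\|0\|_1<\eps$, give $\lambda\ge\lambda_0$ and constants $\kappa^k$ with
\[
d_a=\kappa^k-\lambda\xi_a\quad(a\in\A^k),\qquad\text{where }|\xi_a|\le1\text{ and }v_a\xi_a=|v_a| .
\]
Then \eqref{eq:twopoint} becomes $D_{ab}(\mu)=\frac\lambda2(|v_a|-v_a\xi_b)\ge0$, so $\mu$ is a CWE of $\Gamma+\tau$. In some population $v$ has coordinates of both signs, and $d$ is not constant there. As $y$ has full support, it is not a WE of $\Gamma+\tau$.
\end{proof}

The results of Section~\ref{se:convergence} show that, generically, there is only one way for the mixture property to hold.

\begin{corollary}
A robust game with complete information satisfies $\CWE(\Gamma)=\Delta(\WE(\Gamma))$ if and only if it has a unique CWE. In particular, this equivalence holds for almost every perturbation $\Gamma+M$ of any game.
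\end{corollary}

\begin{proof}
A unique CWE is the Dirac mass on a WE. Suppose that there are several CWE, and take a lossless full reduction. Some population of $\Gamma'$ has at least two actions. By Lemma~\ref{le:strict} and mixing, $\Gamma'$ has a strict CWE $\nu$ with support $\Sig$. If the CWE $\nu\pi$ were carried by the closed set $\WE(\Gamma)$, then every $s\in\Sig$ would be a WE of $\Gamma'$, by Lemma~\ref{le:reduction}. All actions of a population would have equal costs at flows of full support, and so everywhere. This contradicts strictness.
\end{proof}

\section{No-regret and correlated Wardrop equilibria}\label{se:regret}

KST show that, under a convex potential, play without external regret concentrates on Wardrop equilibria. Theorem~\ref{th:monotone} gives an exact counterpart for internal regret. A sequence of flows $y(t)$ has \emph{no internal regret} if, for all pairs $(a,b)$,
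\[
\liminf_{T\to\infty}\frac1T\sum_{t=1}^Ty_a(t)\bigl(c_b(y(t))-c_a(y(t))\bigr)\ge0 .
\]

\begin{corollary}
Let $\Gamma$ and $B$ be as in Theorem~\ref{th:monotone}. Then $\WE(\Gamma_B)=\WE(\Gamma)$ if and only if every sequence with no internal regret satisfies
\[
\frac1T\sum_{t=1}^T\operatorname{dist}\bigl(y(t),\WE(\Gamma)\bigr)\to0 .
\]
\end{corollary}

\begin{proof}
Every accumulation point of the empirical distributions of such a sequence is a CWE. If the two sets of WE coincide, it is carried by $\WE(\Gamma)$, and the limit follows. Otherwise, take the two-point CWE from Step~3 in the proof of Theorem~\ref{th:monotone}, and visit its two flows with the corresponding frequencies. This sequence has no internal regret, and it spends a positive fraction of time at a flow that is not a WE.
\end{proof}

\appendix
\section{List of symbols}\label{se:symbols}

\begin{tabular}{ll}
$\A$, $\Y$ & actions and flows of $\Gamma$\\
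$B_r$ & actions allowed after the signal $r$\\
$D_{ab}$ & slack in the obedience constraint from $a$ to $b$\\
$F_{rb}$, $f^i_{rb}$ & cost of $b$ on the signal $r$, in the nonatomic and finite games\\
$\M$ & symmetric matrices with one block for each population\\
$\Pat$ & partition of the used actions into classes of twins\\
$Q$, $\Pi$ & generator, and the limit of $e^{uQ}$\\
$R$, $\Sig$ & reduced actions or signals, and their flows\\
$\Gamma'$, $\Gamma^n$, $\Gamma_B$ & reduced game, finite version, game with action set $B$\\
$\nu\sigma$ & law of $(s\sigma,\theta)$ when $(s,\theta)$ has law $\nu$\\
$\pi$, $\rho$ & matrices of a reduction\\
$\Sigma$, $\bar\sigma$ & strategies on signals, and the average of a profile\\
$\tau$, $\Phi$ & tolls and potential
\end{tabular}

\end{document}
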